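\documentclass[a4paper, leqno, 12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=3cm,right=3cm,top=3cm,bottom=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{con}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\NN{\mathbb{N}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathcal{C}}
\def\CF{\mathcal{F}}
\def\CI{\mathcal{I}}
\def\CJ{\mathcal{J}}
\def\CO{\mathcal{O}}
\def\CP{\mathcal{P}}
\def\CS{\mathcal{S}}
\def\CT{\mathcal{T}}
\def\CX{\mathcal{X}}
\def\ra{\rightarrow}
\def\mod{\textnormal{mod}}
\def\KG{\textnormal{KG}}
\def\Hom{\textnormal{Hom}}
\def\sHom{\underline{\textnormal{Hom}}}
\def\End{\textnormal{End}}
\def\Aut{\textnormal{Aut}}
\def\Ext{\textnormal{Ext}}
\def\Ker{\textnormal{Ker}\,}
\def\Coker{\textnormal{Coker}\,}
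\def\rad{\textnormal{rad}}
\def\epv{{$\mbox{}$\hfill ${\Box}$\vspace*{1.5ex}}}

\begin{document}

\title{On super-decomposable pure-injective modules and nondomestic selfinjective algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assume that $A$ is a finite dimensional selfinjective algebra over an algebraically closed field. We prove that if $A$ is not domestic, then $A$ has a super-decomposable pure-injective module and no transfinite power of the radical of $\mod(A)$ vanishes. For selfinjective algebras, this confirms the existence part of a conjecture of M. Prest and a conjecture of O. Kerner and A. Skowro\'nski. Nothing is assumed about standardness, growth or the cardinality of the field, and no classification of algebras is used. We also show that a tame selfinjective algebra is domestic if and only if $\Ext^{1}_{A}(Y,G)=0$ for every periodic module $Y$ and every generic module $G$.
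\end{abstract}

\section{Introduction and main results}

Assume that $K$ is an algebraically closed field. All algebras are finite dimensional, basic and connected $K$-algebras, and $\mod(A)$ is the category of finite dimensional right modules over an algebra $A$. We consider three measures of the complexity of $\mod(A)$.

The first is the Krull-Gabriel dimension $\KG(A)$. The second is the \textit{width} of $A$, recalled in Section 2. It governs the existence of \textit{super-decomposable} pure-injective modules, that is, nonzero pure-injective modules without indecomposable direct summands \cite{Zi}. The third is the chain of transfinite powers of the radical $\rad_{A}$ of $\mod(A)$. Here $\rad_{A}^{\beta}=\bigcap_{\alpha<\beta}\rad_{A}^{\alpha}$ and $\rad_{A}^{\beta+n}=(\rad_{A}^{\beta})^{n+1}$, for a limit ordinal $\beta$ and $n\in\NN$. We write $\rad_{A}^{*}$ for the intersection of all these ideals.

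If $\KG(A)$ is defined, then $A$ has no super-decomposable pure-injective module and $\rad_{A}^{*}=0$, see \cite{Pr2}, \cite{Kr}. Hence the existence of such a module and the inequality $\rad_{A}^{*}\neq 0$ are both strong forms of the statement $\KG(A)=\infty$. All three invariants are expected to detect domestic representation type.

\begin{con} Assume that $A$ is an algebra.
\begin{enumerate}[\rm(1)]
\item {\rm(M. Prest, see \cite{Pr2}, \cite{Pa})} $A$ is domestic if and only if $\KG(A)$ is finite.
\item {\rm(M. Prest, see \cite{Pr2}, \cite{Pa})} $A$ is nondomestic if and only if $A$ has a super-decomposable pure-injective module.
\item {\rm(O. Kerner and A. Skowro\'nski \cite{KerSk})} If $\rad_{A}^{\omega}$ is nilpotent, then $A$ is domestic.
\end{enumerate}
\end{con}

We recall what is known about (2). Over countable fields, super-decomposable pure-injective modules exist for wild algebras (L. Gregory and M. Prest \cite{GP}), nondomestic string algebras (G. Puninski \cite{Pu}) and tubular algebras (R. Harland and M. Prest \cite{HarPr}). S. Kasjan and G. Pastuszak treat strongly simply connected algebras of nonpolynomial growth and some algebras with strongly simply connected Galois coverings \cite{KaPa2}, \cite{KaPa3}. Recent preprints of S. Sardar deal with skew-gentle and some Jacobian algebras \cite{Sa1}, and with string algebras over uncountable fields \cite{Sa2}. Each of the tame cases depends on an explicit description of the algebras or of their modules.

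For selfinjective algebras, G. Pastuszak \cite{Pa} combines Galois coverings with the classification from \cite{Sk0}. He shows that a representation-infinite standard selfinjective algebra $A$ of polynomial growth has $\KG(A)=2$ if it is domestic, and $\KG(A)=\infty$ otherwise. His paper closes with the question whether a super-decomposable pure-injective module exists in the second case. The Krull-Gabriel dimension of weighted surface algebras is studied in \cite{EJP}, and (3) is proved for standard selfinjective algebras in \cite{KerSk}. Arbitrary tame selfinjective algebras are not classified, and these methods do not reach them.

The following theorem is our main result.

\begin{thm} Assume that $A$ is a nondomestic selfinjective algebra over an algebraically closed field. Then the following assertions hold.
\begin{enumerate}[\rm(1)]
\item There exists a super-decomposable pure-injective $A$-module.
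\item We have $\rad_{A}^{*}\neq 0$.
\end{enumerate}
\end{thm}

Thus the existence part of Conjecture 1.1 (2), and Conjecture 1.1 (3) in a stronger form, hold for all selfinjective algebras. The question from \cite{Pa} has a positive answer. Together with \cite{Pa}, the theorem gives the whole of Conjecture 1.1 for standard selfinjective algebras of arbitrary growth, see Corollary 7.1. We do not settle the conjecture for arbitrary algebras, and we do not prove that nonstandard domestic selfinjective algebras have finite Krull-Gabriel dimension.

The proof yields a homological description of domestic type. A module $Y\in\mod(A)$ is called \textit{periodic} if $\tau^{n}Y\cong Y$ for some $n\geq 1$, where $\tau$ is the Auslander-Reiten translation.

\begin{thm} A tame selfinjective algebra $A$ is domestic if and only if $\Ext_{A}^{1}(Y,G)=0$ for every periodic module $Y$ and every generic module $G$.
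\end{thm}

To cover uncountable fields we prove the following fact, valid for all algebras. For countable $K$ it is due to M. Ziegler \cite{Zi}.

\begin{thm} An algebra over an algebraically closed field has a super-decomposable pure-injective module if and only if its width is undefined.
\end{thm}

The idea behind Theorem 1.2 is as follows. We call a generic module $G$ \textit{linked} if $\Ext_{A}^{1}(Y,G)\neq 0$ for some periodic $Y$. We extend $Y$ universally by many members of the one-parameter family of $G$. The middle term is periodic, so it lies in tubes, and these tubes produce new generic modules. A count of dimensions shows that some of them are again linked and witness incomparable subfunctors. Hence the construction can be repeated indefinitely.

The passage from tubes to generic modules goes back to H. Krause \cite{Kr2}. We use a numerical form of it, based on the characters of W. Crawley-Boevey \cite{CB2}. Twisting by many members of a family is used, for a different purpose, by P.-G. Plamondon and T. Yurikusa \cite{PY}. To find the first linked generic module we apply the recent theorem of L. Chen, Z. Chen, Y. Wen and W. Xia \cite{CCWX} on the representation dimension of tame algebras.

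Section 2 concerns finitely presented functors and width, and contains the proof of Theorem 1.4. In Section 3 we compare the dimensions of a functor on periodic modules and on generic modules. Section 4 shows that almost all generic modules are linked. Sections 5 and 6 form the main part of the paper: we construct the periodic extensions and prove Theorems 1.2 and 1.3. Section 7 contains applications.

\section{Finitely presented functors and width}

Assume that $A$ is an algebra. We write $(X,Y)$ for $\Hom_{A}(X,Y)$ and $\hom(X,Y)$ for its dimension, and we set $D=\Hom_{K}(-,K)$. The words ``almost all'' mean ``all but finitely many''. We refer to \cite{ARS} for Auslander-Reiten theory and to \cite{Pr2} for functor categories and pp-formulas.

Let $\CF(A)$ be the abelian category of finitely presented covariant $K$-linear functors $\mod(A)\ra\mod(K)$. It is dual, via $D$, to the category of contravariant functors used in \cite{Pa}. Subfunctors and subquotients are always taken in $\CF(A)$, except in the proof of Theorem 1.4. Each $F\in\CF(A)$ has a resolution
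\begin{equation}\label{res}
0\ra(U_{2},-)\ra(U_{1},-)\ra(U_{0},-)\ra F\ra 0
\end{equation}
with $U_{i}\in\mod(A)$, and every presentation of $F$ extends to such a resolution. The same formula defines $F$ on arbitrary $A$-modules.

The functors $\Ext_{A}^{1}(U,-)$, $\sHom_{A}(U,-)$ and $D(-,U)$ belong to $\CF(A)$, and each object of $\CF(A)$ embeds in a functor of the last kind. For indecomposable $Z$, the simple functor $S_{Z}=(Z,-)/\rad_{A}(Z,-)$ belongs to $\CF(A)$, and $\dim S_{Z}(B)$ is the multiplicity of $Z$ as a direct summand of $B$.

\begin{lm} Assume that $0\ra X\stackrel{u}{\ra}B\ra Y\ra 0$ is exact in $\mod(A)$ and $F$ has the resolution \eqref{res}. Then
$$\dim\Ker F(u)\leq\hom(U_{1},Y),\qquad\dim\Coker F(u)\leq\hom(U_{0},Y).$$
\end{lm}

{\bf Proof.} Let $C(Z)$ be the complex $(U_{2},Z)\ra(U_{1},Z)\ra(U_{0},Z)$. The map $C(u)$ is injective and its cokernel $C'$ embeds in $C(Y)$. The claim follows from the exact sequence $H_{1}(C')\ra F(X)\ra F(B)\ra H_{0}(C')$. \epv

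Let $L(A)$ be the lattice of subfunctors of $(A,-)$. It is the lattice of pp-formulas in one free variable. We call a lattice \textit{wide} if it has at least two elements and none of its intervals with at least two elements is a chain. The width of $A$ is \textit{undefined} if and only if $L(A)$ has a wide quotient lattice. Equivalently, the transfinite process of collapsing the intervals which are chains never reduces $L(A)$ to a point, see \cite[Chapter 7]{Pr2}.

Assume that $\CS$ is a Serre subcategory of $\CF(A)$. A functor $F$ is \textit{uniserial modulo} $\CS$ if, for any two subfunctors $F_{1},F_{2}$ of $F$, one of $F_{1}/(F_{1}\cap F_{2})$ and $F_{2}/(F_{1}\cap F_{2})$ lies in $\CS$. This property is inherited by subquotients.

\begin{lm} Assume that $(A,-)\notin\CS$ and every functor which is uniserial modulo $\CS$ belongs to $\CS$. Then the width of $A$ is undefined.
\end{lm}

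{\bf Proof.} Identify $F_{1},F_{2}\in L(A)$ if $(F_{1}+F_{2})/(F_{1}\cap F_{2})\in\CS$. This is a lattice congruence, and the assumptions imply that the quotient is wide. \epv

We use the following theorem of Ziegler \cite[Section 7]{Zi}. If a ring has a super-decomposable pure-injective module, then its width is undefined, and the converse holds for countable rings.

We also recall that $N\mapsto N\otimes_{A}-$ identifies the pure-injective modules with the injective objects in the category of all $K$-linear functors from $\mod(A^{\rm op})$ to vector spaces, see \cite[Chapter 12]{Pr2}. An injective object has no indecomposable summand if and only if it has no uniform subobject.

\medskip

{\bf Proof of Theorem 1.4.} Only one implication needs a proof. Assume that $\pi:L(A)\ra W$ is a surjection onto a wide lattice.

We first descend to a countable field. Fix a basis of $A$ and a countable algebraically closed subfield $K_{1}\subseteq K$ containing the structure constants. Assume that $K_{n}$ is constructed. For every pair of pp-formulas $\psi,\varphi$ defined over $K_{n}$ with $\pi(\psi)<\pi(\varphi)$, choose two pp-formulas whose images are incomparable elements of the interval $[\pi(\psi),\pi(\varphi)]$. Let $K_{n+1}\supseteq K_{n}$ be a countable algebraically closed subfield over which all the chosen formulas are defined.

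Set $K_{0}=\bigcup_{n\geq 1}K_{n}$ and write $A=A_{0}\otimes_{K_{0}}K$. The image of the lattice homomorphism $L(A_{0})\ra L(A)\ra W$ is wide. By Ziegler's theorem, there is a nonzero $K_{0}$-linear functor $Q$ on $\CC_{0}=\mod(A_{0}^{\rm op})$ without uniform subfunctors.

Let $\CC=\CC_{0}\otimes_{K_{0}}K$. We show that the functor $Q\otimes_{K_{0}}K$ on $\CC$ has no uniform subfunctors. Since $K_{0}$ is algebraically closed, the extension theorem for places gives a valuation ring $(\CO,\mathfrak{m})$ of $K$ with $\CO=K_{0}\oplus\mathfrak{m}$.

Assume that $0\neq T\subseteq Q\otimes K$. Among the nonzero elements of all the spaces $T(X)$, choose $z=\sum_{i=1}^{r}q_{i}\otimes c_{i}$ with $r$ minimal. Divide $z$ by a coefficient of least value, and move the residues of the other coefficients to the corresponding term. Thus we may assume that $c_{1}=1$ and $c_{2},\ldots,c_{r}\in\mathfrak{m}$. Let $Q'\neq 0$ be the subfunctor of $Q$ generated by $q_{1}$.

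If $f$ is a morphism in $\CC_{0}$ and $fq_{1}=0$, then $fz=0$ by the minimality of $r$. Hence $fq_{1}\otimes c\mapsto(fz)c$ defines a morphism $\iota:Q'\otimes K\ra T$. It maps $Q'\otimes\CO$ to $Q\otimes\CO$, and induces the inclusion $Q'\subseteq Q$ modulo $\mathfrak{m}$. Every nonzero element of $Q'(X)\otimes K$ has a scalar multiple which lies in $Q'(X)\otimes\CO$ and is nonzero modulo $\mathfrak{m}$. So $\iota$ is a monomorphism. Since $Q'$ contains a direct sum of two nonzero subfunctors, so does $T$.

Consequently, the injective envelope $E$ of $Q\otimes K$ has no indecomposable summand. Extension of scalars identifies $\CC$ with a full subcategory of $\mod(A^{\rm op})$. Restriction of functors to $\CC$ is exact and has a fully faithful right adjoint, the right Kan extension. This adjoint takes $E$ to an injective functor with the same endomorphism ring. The corresponding pure-injective $A$-module is super-decomposable. \epv

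\section{Generic modules and tubes}

A \textit{character} is a function $\CF(A)\ra\NN$ which is additive on short exact sequences. If an indecomposable module $E$ has finite length over $\End_{A}(E)$, then the length $\chi_{E}(F)$ of $F(E)$ over $\End_{A}(E)$ defines a character. Such a module is \textit{generic} if it is infinite dimensional. We need two theorems of Crawley-Boevey.

\begin{thm}[\cite{CB2}, \cite{CB3}] Every character is a finite sum of characters of the form $\chi_{E}$, and $\chi_{E}$ determines $E$ up to isomorphism. The number $\chi_{E}(F)$ is the length of $F$ in the quotient of $\CF(A)$ by the Serre subcategory of functors vanishing on $E$.
\end{thm}

\begin{thm}[{\cite[5.4, 5.7]{CB1}}] Assume that $A$ is tame. For each generic module $G$ one can choose a ring $R_{G}=K[x,f(x)^{-1}]$ and an $R_{G}$-$A$-bimodule $M_{G}$ so that the following assertions hold.
\begin{enumerate}[\rm(1)]
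\item $G\cong K(x)\otimes_{R_{G}}M_{G}$, and $M_{G}$ is free over $R_{G}$ of rank equal to the length of $G$ over $\End_{A}(G)$.
\item On finite dimensional $R_{G}$-modules, the functor $-\otimes_{R_{G}}M_{G}$ preserves indecomposability and almost split sequences, and reflects isomorphism classes.
\item For each $d$, almost all indecomposable $A$-modules of dimension $d$ lie in the images of finitely many of these functors.
\end{enumerate}
Moreover, $A$ is domestic if and only if it has only finitely many generic modules.
\end{thm}

From now on until Theorem 6.2, \textit{$A$ is a representation-infinite tame selfinjective algebra}. For a generic module $G$, let $\Lambda_{G}=\{\lambda\in K\mid f(\lambda)\neq 0\}$. For $\lambda\in\Lambda_{G}$ we set
$$G_{\lambda}[l]=R_{G}/(x-\lambda)^{l}\otimes_{R_{G}}M_{G},\qquad G_{\lambda}=G_{\lambda}[1].$$
For fixed $\lambda$ these modules form a homogeneous tube with mouth $G_{\lambda}$. Different values of $\lambda$ give different tubes. There are exact sequences
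\begin{equation}\label{tube}
0\ra G_{\lambda}[l-1]\ra G_{\lambda}[l]\ra G_{\lambda}\ra 0.
\end{equation}

\begin{lm} Assume that $G$ is generic and $F\in\CF(A)$.
\begin{enumerate}[\rm(1)]
\item For almost all $\lambda$ we have $\dim F(G_{\lambda}[l])=l\chi_{G}(F)$ for all $l$. For every $\lambda$ we have $\lim_{l}\frac{1}{l}\dim F(G_{\lambda}[l])=\chi_{G}(F)$.
\item If $H\not\cong G$ is generic, then $G_{\lambda}\cong H_{\mu}$ for only finitely many pairs $(\lambda,\mu)$.
\item If $\chi_{G}(F)>0$, then $F$ has a subquotient $F'$ with $\chi_{G}(F')=1$ and $F'(A)=0$.
\item If $\chi_{G}(F)=1$, then every infinite subset of $\Lambda_{G}$ has an infinite subset $\Lambda$ such that $\dim F(G_{\lambda})=1$ and $F(\rad_{A}(G_{\lambda},G_{\mu}))=0$, for all $\lambda,\mu\in\Lambda$.
\end{enumerate}
\end{lm}

{\bf Proof.} (1) By Theorem 3.2 (1), the simple $\End_{A}(G)$-module has dimension one over $K(x)$. Thus $\chi_{G}(F)=\dim_{K(x)}F(G)$. By \eqref{res} we may assume that $F=(U,-)$. A free presentation of $U$ gives a matrix $C$ over $R_{G}$ such that $F(N\otimes M_{G})$ is the kernel of $N\otimes C$, for every $R_{G}$-module $N$. Both assertions follow from the Smith normal form of $C$.

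(2) Apply (1) to a functor on which $\chi_{G}$ and $\chi_{H}$ differ.

(3) By Theorem 3.1 there are subquotients $F'$ with $\chi_{G}(F')=1$. Choose one with $\dim F'(A)$ minimal. If $F'(P)\neq 0$ for an indecomposable projective $P$, then there are $F_{2}\subseteq F_{1}\subseteq F'$ with $F_{1}/F_{2}\cong S_{P}$. We have $\chi_{G}(S_{P})=0$ by (1), so one of $F_{2}$ and $F'/F_{1}$ contradicts the choice of $F'$.

(4) By (1) we may assume that all the spaces $F(G_{\lambda})$ are one dimensional. Then $F$ annihilates nilpotent endomorphisms of $G_{\lambda}$. For $\lambda\neq\mu$, draw an arrow $\lambda\ra\mu$ if $F(g)\neq 0$ for some $g:G_{\lambda}\ra G_{\mu}$. Any composite of such maps is nonzero, so the Harada-Sai lemma bounds the lengths of paths. Take an infinite set of vertices on which the maximal length of a path ending at the vertex is constant. There are no arrows within this set. \epv

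Every periodic indecomposable module lies in a \textit{tube}, by which we mean a component $\CT=\ZZ\mathbb{A}_{\infty}/(\tau^{p})$ of the stable Auslander-Reiten quiver \cite{HPR}. Let $O_{n}=O_{n}(\CT)$ be the direct sum of the $p$ modules of quasi-length $n$ in $\CT$, and let $O_{0}=0$. For $U\in\mod(A)$, let $\mu_{n}(U)$ be the number of indecomposable summands of $U$ which lie in $\CT$ and have quasi-length $n$. Summands are always counted with multiplicities.

The sum of the almost split sequences ending at the summands of $O_{n}$ has the form
\begin{equation}\label{mesh}
0\ra O_{n}\ra O_{n-1}\oplus O_{n+1}\oplus P_{n}\ra O_{n}\ra 0,
\end{equation}
where $P_{n}$ is the sum of the indecomposable projectives whose radicals are summands of $O_{n}$.

\begin{lm} Assume that $\CT$ is a tube. There is a character $\rho_{\CT}$, which is a sum of characters of generic modules, such that
\begin{equation}\label{green}
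\dim F(O_{m})=m\rho_{\CT}(F)+\sum_{n\geq 1}\varepsilon_{n}(F)\min(m,n)
\end{equation}
for all $m$ and all $F$ with a resolution \eqref{res}, where
$$\varepsilon_{n}(F)=\mu_{n}(U_{0})-\mu_{n}(U_{1})+\mu_{n}(U_{2})+\dim F(P_{n}).$$
Moreover, $\dim O_{m}\ra\infty$ as $m\ra\infty$.
\end{lm}

{\bf Proof.} When $(U,-)$ is applied to \eqref{mesh}, the last map has a cokernel of dimension $\mu_{n}(U)$. Hence $\varphi(n)=\dim F(O_{n})$ satisfies
$$2\varphi(n)-\varphi(n-1)-\varphi(n+1)=\varepsilon_{n}(F),$$
and almost all the numbers $\varepsilon_{n}(F)$ vanish. The sum in \eqref{green} is bounded, has the same second differences as $\varphi$, and vanishes at $m=0$. So $\varphi$ differs from it by a linear function. The slope is the nonnegative integer $\rho_{\CT}(F)=\lim_{m}\varphi(m)/m$.

It is clear that $\rho_{\CT}$ is a character and vanishes on all the functors $S_{Z}$. Since $\chi_{Z}(S_{Z})=1$, only generic modules occur in its decomposition from Theorem 3.1.

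Finally, $\dim O_{m}$ is unbounded, because a component of bounded dimension is finite \cite[VI.1]{ARS}. By \eqref{green} for $F=(A,-)$, it tends to infinity. \epv

If $\CT$ is the tube of $G_{\lambda}$, then $\rho_{\CT}=\chi_{G}$ by Lemma 3.3 (1). Thus \eqref{green} gives
\begin{equation}\label{jump}
\hom(G_{\lambda},G_{\lambda})=1+\hom(G_{\lambda},G_{\mu})\quad\textnormal{for almost all }\mu.
\end{equation}
If $U$ has no summand in this tube, then \eqref{green} gives $\hom(U,G_{\lambda}[l])=l\hom(U,G_{\lambda})$. In that case $(U,-)$ is exact on the sequences \eqref{tube}.

Assume that $N\cong\tau N$. Then $N\cong\bigoplus_{j}O_{m_{j}}(\CT_{j})$ for some tubes $\CT_{j}$, and we set
$$\rho_{N}=\sum_{j}m_{j}\rho_{\CT_{j}}.$$
This is a finite sum of characters of generic modules. For $U\in\mod(A)$, consider the pairs $(U',N')$ of indecomposable summands of $U$ and of $N$ which lie in a common tube. Let $\delta(U,N)$ be the sum, over all these pairs, of the quasi-length of $U'$.

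\begin{cor} Assume that $N\cong\tau N$ and $F$ has the resolution \eqref{res}.
\begin{enumerate}[\rm(1)]
\item We have $\rho_{N}(F)\leq\dim F(N)+\delta(U_{1},N)$.
\item There is a module $U_{F}$, independent of $N$, with $|\rho_{N}(F)-\dim F(N)|\leq\delta(U_{F},N)$.
\end{enumerate}
\end{cor}

{\bf Proof.} Add up the equalities \eqref{green} for the summands $O_{m_{j}}(\CT_{j})$ of $N$. For (1), use $\varepsilon_{n}(F)\geq-\mu_{n}(U_{1})$. For (2), use $|\varepsilon_{n}(F)|\leq\mu_{n}(U_{F})$, where $U_{F}=U_{0}\oplus U_{1}\oplus U_{2}\oplus(\rad A)^{\dim F(A)}$. \epv

It is important that $U_{2}$ does not occur in (1). We apply this inequality to functors for which only a presentation is known.

\section{Existence of linked generic modules}

Recall that a generic module $G$ is \textit{linked} if $\Ext_{A}^{1}(Y,G)\neq 0$ for some periodic module $Y$. By Lemma 3.3 (1), this means that $\Ext_{A}^{1}(Y,G_{\lambda})\neq 0$ for almost all $\lambda$, or equivalently for infinitely many $\lambda$.

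The syzygy functor $\Omega$ commutes with $\tau$, and $\sHom_{A}(Y,-)\cong\Ext_{A}^{1}(\Omega^{-1}Y,-)$. Hence $\Ext_{A}^{1}$ may be replaced by $\sHom_{A}$ in the definition. This gives the following fact.

\begin{lm} Assume that $F$ is a quotient of $(X,-)$ with $X$ periodic, and $F(A)=0$. Then $\chi_{H}(F)=0$ for every generic module $H$ which is not linked.
\end{lm}

{\bf Proof.} The functor $F$ is a quotient of $\sHom_{A}(X,-)$. \epv

We use the following result of Chen, Chen, Wen and Xia only in this section.

\begin{thm}[{\cite[Theorem 1.3]{CCWX}}] Every tame algebra $A$ has a generator-cogenerator $V\in\mod(A)$ such that $\End_{A}(V)$ has global dimension at most three.
\end{thm}

The dimension count in the next proof adapts the usual argument for the uniqueness of generic decompositions, compare \cite{DF}.

\begin{thm} Only finitely many generic $A$-modules are not linked.
\end{thm}

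{\bf Proof.} Choose $V$ as in Theorem 4.2, and let $W_{1},\ldots,W_{n}$ be its pairwise nonisomorphic indecomposable summands. For $X\in\mod(A)$, set $v(X)=(\hom(W_{i},X))_{i}\in\NN^{n}$. The evaluation map gives an exact sequence
\begin{equation}\label{appr}
0\ra V_{1}\stackrel{f}{\ra}V_{0}\ra X\ra 0,\qquad V_{0}=\bigoplus_{i}W_{i}^{\hom(W_{i},X)},
\end{equation}
on which $(V,-)$ is exact. Since $V$ is a cogenerator, $(V,X)$ is a second syzygy over $\End_{A}(V)$. So it has projective dimension at most one, and $V_{1}\in\textnormal{add}\,V$. The Cartan matrix of $\End_{A}(V)$ is invertible. Hence both $V_{0}$ and $V_{1}$ are determined by $v(X)$.

For $Y\in\mod(A)$, let $e(X,Y)$ be the dimension of the cokernel of $(f,Y)$. Then $e$ is additive on direct sums in each variable, and
\begin{equation}\label{euler}
e(X,Y)=\hom(X,Y)-\hom(V_{0},Y)+\hom(V_{1},Y)\leq\dim\Ext_{A}^{1}(X,Y).
\end{equation}
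The group $\Aut(V_{0})\times\Aut(V_{1})$ acts on the affine space $(V_{1},V_{0})$. The differential of the orbit map at $f$ is $(a,b)\mapsto af-fb$. Since $(V,-)$ is exact on \eqref{appr}, the cokernel of this differential is isomorphic to $\Coker(f,X)$. So the orbit of $f$ has codimension at most $e(X,X)$.

For a generic module $G$, let $v_{G}\neq 0$ be the common value of $v(G_{\lambda})$ for almost all $\lambda$. Assume that $G$ is not linked and $v(G_{\lambda})=v_{G}$. Since $G_{\lambda}$ is periodic, we have $e(G_{\lambda},G_{\mu})=0$ for almost all $\mu$. Now \eqref{jump} and \eqref{euler} yield $e(G_{\lambda},G_{\lambda})=1$.

We show that the vectors $v_{G}$, for $G$ not linked, are linearly independent. Otherwise there is an equality
$$v_{G^{1}}+\ldots+v_{G^{r}}=v_{H^{1}}+\ldots+v_{H^{s}}=v$$
with $r,s\geq 1$, in which no module is linked and no $G^{i}$ is isomorphic to any $H^{j}$. Repetitions on one side are allowed. Let $V_{0},V_{1}$ be the modules determined by $v$, and set $h=\hom(V_{1},V_{0})$.

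Let $T$ be the set of all $t\in\prod_{i}\Lambda_{G^{i}}$ for which the modules $X_{i}=G^{i}_{t_{i}}$ satisfy the following conditions:
\begin{enumerate}[\rm(a)]
\item $v(X_{i})=v_{G^{i}}$ for all $i$,
\item $\Ext_{A}^{1}(X_{i},X_{j})=0$ for $i\neq j$,
\item no $X_{i}$ is isomorphic to a module of the form $H^{j}_{\mu}$.
\end{enumerate}
By Lemma 3.3, conditions (a) and (c) exclude finitely many values of each coordinate. For each pair $i\neq j$, condition (b) is open by semicontinuity, and it can be satisfied because $G^{j}$ is not linked. Hence $T$ is a nonempty open set of dimension $r$. For $t\in T$, the module $X_{t}=\bigoplus_{i}X_{i}$ satisfies $v(X_{t})=v$ and $e(X_{t},X_{t})=r$.

Consider the set of pairs $(t,f)\in T\times(V_{1},V_{0})$ such that $f$ is injective and $\Coker f\cong X_{t}$. It is constructible by Chevalley's theorem. Its fibre over each $t\in T$ contains an orbit of dimension at least $h-r$, so the set has dimension at least $h$. Its projection to $(V_{1},V_{0})$ has finite fibres, by the Krull-Schmidt theorem. Thus the image contains a dense open subset of $(V_{1},V_{0})$.

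The same argument applies to $H^{1},\ldots,H^{s}$. The two open subsets meet, so some $X_{t}$ with $t\in T$ is a direct sum of modules $H^{j}_{\mu}$. This contradicts (c). \epv

\section{Periodic extensions}

Throughout this section, $G$ is a linked generic module and $d=\dim G_{\lambda}$. We construct periodic modules which are close to large direct sums of the modules $G_{\lambda}$, but have few summands in their tubes.

\begin{prop} Assume that $\Lambda\subseteq\Lambda_{G}$ is infinite. There exist a module $Y$, a constant $c$ and, for infinitely many $k$, an exact sequence
$$0\ra X_{k}\stackrel{u_{k}}{\longrightarrow}N_{k}\oplus Q_{k}\ra Y\ra 0$$
with the following properties.
\begin{enumerate}[\rm(1)]
\item $X_{k}=\bigoplus_{\lambda\in I_{k}}G_{\lambda}^{m_{\lambda}}$, where $I_{k}\subseteq\Lambda$, $|I_{k}|=k$ and $1\leq m_{\lambda}\leq c$.
\item $N_{k}\cong\tau N_{k}$, and $Q_{k}$ is projective of dimension at most $c$.
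\item At most $c$ indecomposable summands of $N_{k}$ lie in the tubes of the modules $G_{\lambda}$, $\lambda\in I_{k}$.
\item For every fixed $U\in\mod(A)$ we have $\delta(U,N_{k})=o(k)$.
\end{enumerate}
\end{prop}

{\bf Proof.} Taking a sum over a $\tau$-orbit, we find $Y\cong\tau Y$ with $\Ext_{A}^{1}(Y,G)\neq 0$. Fix a functor $F$ with $\chi_{G}(F)=1$ and a resolution \eqref{res} of $F$. We shrink $\Lambda$ to an infinite set as in Lemma 3.3 (4). Removing finitely many further elements, we may assume, for every $\lambda\in\Lambda$, that $\Ext_{A}^{1}(Y,G_{\lambda})\neq 0$ and that $U_{0}$ has no summand in the tube of $G_{\lambda}$.

\textit{The construction.} The numbers $e_{\lambda}=\dim\Ext_{A}^{1}(Y,G_{\lambda})$ are bounded. For a finite set $I\subseteq\Lambda$, consider the universal extension
$$0\ra\bigoplus_{\lambda\in I}G_{\lambda}^{e_{\lambda}}\ra B\ra Y\ra 0,$$
whose components form bases of the spaces $\Ext_{A}^{1}(Y,G_{\lambda})$.

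Since $A$ is selfinjective, $\tau$ is a triangle autoequivalence of the stable category. Apply it to the corresponding triangle, and identify $\tau Y$ with $Y$ and $\tau G_{\lambda}$ with $G_{\lambda}$. The components of the new connecting morphism again form bases. So the two connecting morphisms differ by an automorphism of $\bigoplus G_{\lambda}^{e_{\lambda}}$, and $\tau B\cong B$ in the stable category.

Write the monomorphism in the universal extension as the direct sum of an isomorphism and a morphism $u\in\rad_{A}$. Splitting off the isomorphism gives an exact sequence
$$\xi:\quad 0\ra X\stackrel{u}{\ra}N\oplus Q\ra Y\ra 0$$
in which $Q$ is projective and $N\cong\tau N$. For every $\mu\in I$, each element of $\Ext_{A}^{1}(Y,G_{\mu})$ is a push-out of $\xi$. Let $s(I)\subseteq I$ be the set of all $\lambda$ such that $G_{\lambda}$ is a summand of $X$.

We claim that the numbers $|s(I)|$ are unbounded. Assume that they are at most $b$. Set $t=2^{d}$ and take $I$ with $|I|>tb$. Define
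$$J_{1}=s(I),\qquad J_{j}=s(I\setminus(J_{1}\cup\ldots\cup J_{j-1}))\quad(j=2,\ldots,t),$$
and let $J_{t+1}=\{\mu\}$, for some $\mu\in I$ outside these sets. For $\lambda\in J_{j+1}$, each element of $\Ext_{A}^{1}(Y,G_{\lambda})$ is a sum of push-outs along maps $G_{\nu}\ra G_{\lambda}$ with $\nu\in J_{j}$. So each element of $\Ext_{A}^{1}(Y,G_{\mu})$ is a sum of push-outs along composites of $t$ nonisomorphisms between indecomposable modules of dimension $d$. These composites vanish by the Harada-Sai lemma, which contradicts $\Ext_{A}^{1}(Y,G_{\mu})\neq 0$.

For each value $k$ taken by $|s(I)|$, we choose a corresponding sequence $\xi$ and set $I_{k}=s(I)$. Then (1) holds, and $\dim N_{k}=O(k)$.

\textit{Summands in the tubes of the family.} Assume that $\bigoplus_{j=1}^{r}G_{\lambda_{j}}[l_{j}]$ is a summand of $N_{k}$, with all $\lambda_{j}\in\Lambda$. The epimorphisms from \eqref{tube} give a map $p:N_{k}\oplus Q_{k}\ra\bigoplus_{j}G_{\lambda_{j}}$. The functor $(U_{0},-)$ is exact on these sequences \eqref{tube}, so $F(p)$ is onto. On the other hand, $pu_{k}$ is a radical morphism between sums of modules $G_{\lambda}$ with $\lambda\in\Lambda$, so $F(pu_{k})=0$. By Lemma 2.1,
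$$r\leq\dim\Coker F(u_{k})\leq\hom(U_{0},Y).$$
This proves (3), even with $\Lambda$ in place of $I_{k}$.

\textit{The other summands.} Assume that $Z$ is indecomposable and not of the form $G_{\lambda}$, $\lambda\in\Lambda$. Then $S_{Z}(X_{k})=0$. By Lemma 2.1, the multiplicity of $Z$ in $N_{k}\oplus Q_{k}$ is bounded independently of $k$. For projective $Z$, this completes the proof of (2).

For (4), it suffices to show that $N_{k}$ has $o(k)$ summands in any fixed tube $\CT$. We have already seen this for the tubes of the modules $G_{\lambda}$, $\lambda\in\Lambda$. Assume that $\CT$ is another tube, and fix a number $a$. By Lemma 3.4, only finitely many modules $O_{m}(\CT)$ have dimension at most $a$, and each of them occurs in $N_{k}$ a bounded number of times. The remaining modules $O_{m}(\CT)$ occur at most $\dim N_{k}/a$ times in total. Since $a$ is arbitrary, (4) follows. \epv

The next fact shows that elements attached to the modules $G_{\lambda}$ are still visible on the generic modules which arise from $N_{k}$.

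\begin{prop} Keep the notation of Proposition 5.1. Assume that $F\in\CF(A)$, and that $F_{\lambda}\subseteq F$ is generated by a nonzero element of $F(G_{\lambda})$, for each $\lambda\in\Lambda$. Then
$$\rho_{N_{k}}\Big(\sum_{\lambda\in I_{k}}F_{\lambda}\Big)\geq k-o(k).$$
\end{prop}

{\bf Proof.} Set $F'=\sum_{\lambda\in I_{k}}F_{\lambda}$ and $Z=\bigoplus_{\lambda\in I_{k}}G_{\lambda}$. Fix a resolution \eqref{res} of $F$. There is a presentation
$$(U_{1}\oplus Z,-)\ra(U_{0},-)\ra F/F'\ra 0,$$
and $\delta(U_{1}\oplus Z,N_{k})=o(k)$ by Proposition 5.1 (3) and (4). Corollary 3.5 yields
$$\rho_{N_{k}}(F/F')\leq\dim(F/F')(N_{k})+o(k),\qquad\rho_{N_{k}}(F)=\dim F(N_{k})+o(k).$$
Subtracting, we obtain $\rho_{N_{k}}(F')\geq\dim F'(N_{k})-o(k)$.

Now $\dim F'(X_{k})\geq k$, and $F(u_{k})$ maps $F'(X_{k})$ into $F'(N_{k})\oplus F(Q_{k})$. The dimensions of $\Ker F(u_{k})$ and of $F(Q_{k})$ are bounded. Therefore $\dim F'(N_{k})\geq k-O(1)$. \epv

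\section{Width and the transfinite radical}

\begin{thm} Assume that $A$ is a tame selfinjective algebra with a linked generic module. Let $\CS$ be the Serre subcategory of functors vanishing on all linked generic modules. Then every functor which is uniserial modulo $\CS$ belongs to $\CS$. Consequently, the width of $A$ is undefined and $A$ is not domestic.
\end{thm}

{\bf Proof.} Assume that $F$ is uniserial modulo $\CS$ and $\chi_{G}(F)>0$, for a linked generic module $G$. By Lemma 3.3 (3), we may assume that $\chi_{G}(F)=1$ and $F(A)=0$. Choose $\Lambda$ as in Lemma 3.3 (4), and apply Proposition 5.1. For $\lambda\in\Lambda$, let $F_{\lambda}\subseteq F$ be generated by the line $F(G_{\lambda})$.

We show that $\rho_{N_{k}}(F_{\lambda})$ is bounded, independently of $k$ and of $\lambda\in I_{k}$. Let $g:G_{\lambda}\ra Z$ be the map whose components form bases of the spaces $\rad_{A}(G_{\lambda},G_{\mu})$, $\mu\in I_{k}$. Let $E$ be the cokernel of $(g,-):(Z,-)\ra(G_{\lambda},-)$. Since $F(g)=0$, the functor $F_{\lambda}$ is a quotient of $E$.

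We have $\dim E(X_{k})=m_{\lambda}\leq c$. Hence Lemma 2.1 gives
$$\dim E(N_{k})\leq c+\hom(G_{\lambda},Y)\leq c+d\dim Y.$$
Each $G_{\mu}$ occurs in $Z$ at most $d^{2}$ times, so $\delta(Z,N_{k})\leq cd^{2}$ by Proposition 5.1 (3). Corollary 3.5 (1) now yields
\begin{equation}\label{upper}
\rho_{N_{k}}(F_{\lambda})\leq\rho_{N_{k}}(E)\leq c+d\dim Y+cd^{2}.
\end{equation}

Set $F'=\sum_{\lambda\in I_{k}}F_{\lambda}$. The subfunctors $F_{\lambda}$ form a chain modulo $\CS$, so $F'/F_{\lambda}\in\CS$ for some $\lambda\in I_{k}$. By Lemma 4.1, the functor $F'$ vanishes on the generic modules which are not linked. Thus $F'/F_{\lambda}$ vanishes on all generic modules, and $\rho_{N_{k}}(F')=\rho_{N_{k}}(F_{\lambda})$. For large $k$, this contradicts Proposition 5.2 and \eqref{upper}.

The width is undefined by Lemma 2.2. If $A$ were domestic, then the sum $\chi$ of the characters of all linked generic modules would be a finite sum, by Theorem 3.2. A functor with the least positive value of $\chi$ would be uniserial modulo $\CS$ and would not belong to $\CS$. This is impossible. \epv

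For the radical we construct a nonzero idempotent ideal of the stable category. The relation between idempotent ideals and $\rad_{A}^{*}$ is studied by J. \v{S}\v{t}ov\'{\i}\v{c}ek in \cite{St}.

\begin{thm} Assume that $A$ is a tame selfinjective algebra with a linked generic module. Then $\rad_{A}^{*}\neq 0$.
\end{thm}

{\bf Proof.} Let $\CX$ be an infinite set of pairwise nonisomorphic modules of the same dimension, each lying at the mouth of a homogeneous tube. We call $\CX$ a \textit{linked set} if there is a periodic module $Y$ with $\sHom_{A}(Y,X)\neq 0$ for all $X\in\CX$.

If $G$ is a linked generic module, then a cofinite subset of $\{G_{\lambda}\}$ is a linked set. Conversely, by Theorem 3.2 (3), every linked set contains infinitely many modules $G_{\lambda}$ for some generic module $G$, and this $G$ is linked. By the Auslander-Reiten formula $D\sHom_{A}(Y,X)\cong\sHom_{A}(X,\Omega^{-1}\tau Y)$, the duality $D$ takes linked sets over $A$ to linked sets over $A^{\rm op}$, and conversely.

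For a linked set $\CX$, let $\CI_{\CX}$ be the ideal of all maps which factor through $\textnormal{add}(\CX\setminus\Sigma)$ for every finite set $\Sigma$. Let $\CJ$ be the sum of all the ideals $\CI_{\CX}$, and let $\CP$ be the ideal of maps factoring through projective modules. We have $\CJ\subseteq\rad_{A}$, since $\Sigma$ may be chosen to contain the summands of a given module.

For a functional $\eta$ on $(U,U')$, let $F_{\eta}$ be the subfunctor of $D(-,U')$ generated by $\eta$. Then $F_{\eta}(Z)=0$ if and only if $\eta$ annihilates all maps factoring through $Z$. Since $(U,U')$ is finite dimensional, there is one finite set $\Sigma$ such that $\CI_{\CX}(U,U')$ consists of all maps factoring through $\textnormal{add}(\CX\setminus\Sigma)$. By Lemma 3.3 (1), we obtain the implication
\begin{equation}\label{ann}
\eta(\CJ(U,U'))=0\ \Longrightarrow\ \chi_{H}(F_{\eta})=0\textnormal{ for every linked generic module }H.
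\end{equation}

We show that $\CJ\not\subseteq\CP$. By Lemma 3.3 (3), there are a linked generic module $G$ and a functor $F$ with $\chi_{G}(F)=1$ and $F(A)=0$. The functor $F$ is a quotient of some $(U,-)$ and embeds in some $D(-,U')$. So $F\cong F_{\eta}$ for a functional $\eta$ on $(U,U')$. This functional annihilates $\CP(U,U')$, but not $\CJ(U,U')$, by \eqref{ann}.

Next, fix a linked set $\CX$ and a module $U'$. We claim that
$$(X,U')=(\CJ+\CP)(X,U')\quad\textnormal{for almost all }X\in\CX.$$
Otherwise, there are a linked generic module $G$, an infinite set $\Lambda\subseteq\Lambda_{G}$, and nonzero functionals $\eta_{\lambda}$ on $(G_{\lambda},U')$, $\lambda\in\Lambda$, which annihilate $\CJ+\CP$. The subfunctors $F_{\eta_{\lambda}}$ of $D(-,U')$ vanish on $A$. By \eqref{ann} and Lemma 4.1, they vanish on all generic modules. Hence $\rho_{N}$ vanishes on their finite sums, for every $N\cong\tau N$. This contradicts Proposition 5.2 and proves the claim.

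The claim for $A^{\rm op}$ shows that, for fixed $U$, we also have $(U,X)=(\CJ+\CP)(U,X)$ for almost all $X\in\CX$. Every map in $\CI_{\CX}(U,U')$ is a sum of composites $U\ra X\ra U'$ in which $X$ satisfies both equalities. Therefore
$$\CJ\subseteq\CJ^{2}+\CP.$$

Transfinite induction now gives $\CJ\subseteq\rad_{A}^{\alpha}+\CP$ for every $\alpha$. At limit ordinals we use the fact that descending chains of subspaces of $(U,U')$ stabilize. For the same reason, $\CJ\subseteq\rad_{A}^{*}+\CP$. Since $\CJ\not\subseteq\CP$, we get $\rad_{A}^{*}\neq 0$. \epv

{\bf Proof of Theorem 1.3.} A representation-finite algebra has no generic modules, so assume that $A$ is representation-infinite. If no generic module is linked, then $A$ is domestic by Theorems 4.3 and 3.2. The converse is a part of Theorem 6.1. \epv

{\bf Proof of Theorem 1.2.} By Drozd's theorem \cite{Dr}, the algebra $A$ is tame or wild. If $A$ is tame, then it has a linked generic module by Theorem 1.3. The assertions follow from Theorems 6.1, 1.4 and 6.2.

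Assume that $A$ is wild. Its width is undefined by \cite{GP}, so Theorem 1.4 gives (1). Let $B$ be a nondomestic string algebra. Then $\rad_{B}^{*}\neq 0$ by \cite{Sch}. There is a faithful exact functor $\mod(B)\ra\mod(A)$ which preserves indecomposability. It reflects isomorphisms, so it maps $\rad_{B}$ into $\rad_{A}$. By induction it maps $\rad_{B}^{*}$ into $\rad_{A}^{*}$, which gives (2). \epv

\section{Applications to standard and periodic algebras}

We first remove the assumption of polynomial growth from the results of \cite[Section 8]{Pa}, and add the converse of \cite[Theorem 8.3]{Pa}.

\begin{cor} Assume that $A$ is a standard selfinjective algebra over an algebraically closed field. The following conditions are equivalent.
\begin{enumerate}[\rm(1)]
\item The algebra $A$ is domestic.
\item We have $\KG(A)\leq 2$.
\item The Krull-Gabriel dimension of $A$ is defined.
\item There is no super-decomposable pure-injective $A$-module.
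\item The ideal $\rad_{A}^{\omega}$ is nilpotent.
\item We have $\rad_{A}^{*}=0$.
\end{enumerate}
Each of the conditions {\rm(2)--(6)} implies {\rm(1)} for nonstandard selfinjective algebras as well.
\end{cor}

{\bf Proof.} All the conditions hold if $A$ is representation-finite. If $A$ is standard, domestic and representation-infinite, then $\KG(A)=2$ and $\rad_{A}^{\omega}$ is nilpotent, by \cite[Theorem 8.1, Corollary 8.2]{Pa}. The implications $(2)\Rightarrow(3)\Rightarrow(4)$ and $(5)\Rightarrow(6)$ hold for all algebras. By Theorem 1.2, each of (4) and (6) implies (1) for every selfinjective algebra. \epv

The next corollary applies to all representation-infinite periodic algebras, standard or not. Its proof does not use Theorem 4.2.

\begin{cor} Assume that $A$ is a representation-infinite selfinjective algebra whose simple modules are $\Omega$-periodic. Then $A$ is not domestic, $A$ has a super-decomposable pure-injective module, and $\rad_{A}^{*}\neq 0$.
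\end{cor}

{\bf Proof.} The wild case was treated in the proof of Theorem 1.2, so assume that $A$ is tame. By the second Brauer-Thrall theorem and Theorem 3.2 (3), there is a generic module $G$.

We have $\tau=\Omega^{2}\nu$, and the Nakayama functor $\nu$ permutes the simple modules. So $S=A/\rad A$ is periodic. A simple submodule of $G_{\lambda}$ cannot have its inclusion factor through an injective module, since $G_{\lambda}$ has no injective summand. Hence $\sHom_{A}(S,G_{\lambda})\neq 0$ for all $\lambda$, and $G$ is linked. It remains to apply Theorems 6.1, 1.4 and 6.2. \epv

\begin{rem} The essential use of selfinjectivity is in Proposition 5.1, where it makes the universal extension periodic. Over an arbitrary algebra, $\tau$ need not act on the spaces $\Ext_{A}^{1}(Y,G_{\lambda})$, and the argument does not apply as it stands. We do not know how to remove this obstacle.
\end{rem}

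\end{document}
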